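# Covariant boundary terms for higher spin black holes in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Gibbons-Hawking term and a counterterm for $SL(N,R)\times SL(N,R)$ higher spin gravity, for every $N$ and without fixing a gauge. They are local, invariant under diffeomorphisms and generalized Lorentz transformations, and give a Dirichlet variational principle for the metric-like fields. For $N=3$ in the Fefferman-Graham gauge they reduce to the terms proposed by Apolo, which proves his conjecture that those terms have a covariant origin. The same action accommodates the holomorphic and canonical boundary conditions and yields the free energy of rotating higher spin black holes. In particular, we derive the on-shell action conjectured for the black hole of Ammon, Gutperle, Kraus, and Perlmutter. Our boundary terms involve the normal components of the higher spin fields. We show that for $N\geq4$ no regular covariant counterterm built from the induced dreibein alone can make the action finite.

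## 1 Introduction

In three dimensions, gravity coupled to fields of spin $3,\dots,N$ is described by an $SL(N,R)\times SL(N,R)$ Chern-Simons theory [1,2]. Its black holes [3,4] offer a rare opportunity to study thermodynamics in a theory where the metric is not gauge invariant.

In Einstein gravity the free energy of a black hole follows from one covariant action, which includes the Gibbons-Hawking term [5] and a local counterterm [6]. For higher spins the usual procedure is different. One fixes a gauge, chooses boundary coordinates, and designs a boundary term for the boundary conditions at hand [7,8,9]. The holomorphic conditions of [3] and the canonical conditions of [10] then require different terms.

Apolo [11] proposed Dirichlet boundary terms for $SL(3,R)$ in the Fefferman-Graham gauge and made two conjectures. The first is that these terms are the gauge-fixed form of an expression covariant in the metric and spin-3 field. The second is that the resulting on-shell formula also holds for the black hole of Ammon, Gutperle, Kraus, and Perlmutter (AGKP), which is not in that gauge. Related boundary terms are known for free higher spin fields [12], for pure gravity in Chern-Simons variables [13], for end-of-the-world branes [14], and for relaxed Drinfeld-Sokolov conditions [15]. To our knowledge, a finite covariant Dirichlet action for the interacting theory has not been given.

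In this paper we construct such an action for all $N$ in the principal embedding. The normal component of the generalized dreibein is an $N\times N$ matrix. In its eigenbasis we split the tangential dreibein $e$ into lower triangular, diagonal, and upper triangular parts $e_>$, $e_0$, $e_<$. The term to be added to the first order action is

$$
I_b=\frac{k_N}{\pi}\int_{\partial\Sigma}\mathrm{tr}\Big[e\wedge(\omega-\Gamma)+e_>\wedge e_<+\tfrac12\,e_0\wedge *e_0\Big],\tag{1.1}
$$

where $\omega$ is the spin connection and $\Gamma$ is a diagonal connection built from the dreibein. Under non-degeneracy conditions stated below, we establish the following.

1. The action is covariant and has a Dirichlet variational principle in any gauge. For $N=3$ in the Fefferman-Graham gauge it equals the action of [11] at every value of the cutoff. This proves the first conjecture.
2. The same action is finite, and stationary at fixed sources, for the Fefferman-Graham, holomorphic, and canonical boundary conditions. The higher spin sources may depend on the boundary coordinates.
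3. On smooth rotating black holes it gives the free energy and the first law. This proves the second conjecture. It also determines the thermodynamics of the Fefferman-Graham black hole, which was left open in [11].
4. For $N\geq4$, the dependence on normal components is necessary for finiteness.

Several ingredients come from earlier work. An internal normal is the standard tool for writing a Lorentz-invariant Gibbons-Hawking term in tetrad gravity [16]. A triangular splitting of the connections was used in covariant $\mathcal W$-gravity by de Boer and Goeree [17]. The horizon term appears in [18,11], and regular near-horizon gauges in [4,19,20]. The entropy formula and the holomorphic and canonical thermodynamics that we recover are known [7–10]. What is new about them here is that they follow from a single covariant action.

Section 2 recasts the boundary terms of pure gravity in a form that generalizes. Section 3 constructs the higher spin action, and Section 4 evaluates it on black holes. Section 5 proves the obstruction for $N\geq4$, and Section 6 concludes. The appendices contain our conventions, the passage to metric-like fields, and a more general finiteness result.

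## 2 A first look at $SL(2,R)$

We start with formulas that hold for any $N$. Set the AdS radius to one and let

$$
A=\omega+e,\qquad \bar A=\omega-e,\qquad g_{MP}=\frac{\mathrm{tr}(e_Me_P)}{\mathrm{tr}L_0^2},\qquad k_N=\frac{k}{2\,\mathrm{tr}L_0^2},\qquad k=\frac1{4G}.
$$

With $I_{CS}[A]=\frac{k_N}{4\pi}\int\mathrm{tr}(A\wedge dA+\frac23A^3)$, the first order action is

$$
\begin{aligned}
I_0&=\frac{k_N}{\pi}\int_\Sigma\mathrm{tr}\Big[e\wedge(d\omega+\omega\wedge\omega)+\tfrac13e^3\Big]\\
&=I_{CS}[A]-I_{CS}[\bar A]-\frac{k_N}{4\pi}\int_\Sigma d\,\mathrm{tr}(A\wedge\bar A),
\end{aligned}\tag{2.1}
$$

where $\mathrm{tr}(A\wedge\bar A)=2\,\mathrm{tr}(e\wedge\omega)$. A *Lorentz transformation* is a gauge transformation that acts identically on $A$ and $\bar A$. The integrand of (2.1) is pointwise Lorentz invariant. On shell,

$$
\delta I_0=-\frac{k_N}{\pi}\int_{\partial\Sigma}\mathrm{tr}(e\wedge\delta\omega).\tag{2.2}
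$$

Now let $N=2$, let $n^M$ be the outward unit normal, and define $e_n=n^Me_M$. A Lorentz transformation sets $e_n=L_0$. The tangential dreibein is then $e=e^+L_1+e^-L_{-1}$, the induced metric is $h=-4e^+e^-$, and its volume form is $2e^+\wedge e^-$.

The extrinsic curvature is read off from $De_n=\omega^+L_1-\omega^-L_{-1}$, which gives $\omega^\pm=\pm K^\pm{}_b\,e^b$. It follows that $\mathrm{tr}(e\wedge\omega)=K\,e^+\wedge e^-$. Writing $e_>=e^+L_1$ and $e_<=e^-L_{-1}$, we find

$$
\frac{k}{\pi}\int_{\partial\Sigma}\mathrm{tr}\big[e\wedge\omega+e_>\wedge e_<\big]=\frac1{8\pi G}\int_{\partial\Sigma}\sqrt{-h}\,(K-1)\,d^2x .\tag{2.3}
$$

No coordinate condition was used. The area counterterm becomes quadratic as soon as $e_n$ is diagonal, and this prescription makes sense for every $N$.

## 3 $SL(N,R)$ higher spin theory

### 3.1 Boundary terms in an arbitrary gauge

For a matrix $X$, let $X_{(m)}$ be its part with entries $X_{ij}$, $i-j=m$. We call $m$ the grade and write $X_>$, $X_0$, $X_<$ for the parts of positive, zero, and negative grade. We impose three conditions at the boundary.

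**(i)** The induced metric $h$ is Lorentzian and the normal is spacelike. We label the two null directions of $h$ by $\pm$, a discrete choice like an orientation. Along them we choose vectors $v_\pm$ with $h(v_+,v_-)$ constant.

**(ii)** The matrix $e_n=n^Me_M$ has distinct real eigenvalues. A Lorentz frame is called *adapted* if $e_n$ is diagonal with decreasing entries.

**(iii)** In an adapted frame, $e_{i+1,i}(v_+)\neq0$ and $e_{i,i+1}(v_-)\neq0$ for $i=1,\dots,N-1$.

These are open conditions, so they do not fix a gauge. With the appropriate labelling they hold for every ordinary spacetime with a timelike boundary.

Define $*$ by $(*\alpha)(v_\pm)=\pm\alpha(v_\pm)$. Up to an overall sign this is the Hodge operator of $h$. Define the one-form $\varpi$ by $\nabla v_\pm=\mp\varpi\,v_\pm$, where $\nabla$ is the Levi-Civita connection of $h$. Finally, let $\Gamma$ be the traceless diagonal one-form with

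$$
\Gamma_{ii}-\Gamma_{i+1,i+1}=\varpi+\frac12\,d\log\left|\frac{e_{i+1,i}(v_+)}{e_{i,i+1}(v_-)}\right| .\tag{3.1}
$$

Our action is $I=I_0+I_b$, with (1.1) evaluated in an adapted frame.

We first check that this is well defined. Under $v_\pm\to e^{\pm\alpha}v_\pm$, the two terms in (3.1) shift by $-d\alpha$ and $+d\alpha$. Thus $\Gamma$ does not depend on the choice of $v_\pm$.

Two adapted frames differ by a diagonal matrix $u$. It multiplies the ratio in (3.1) by $(u_{ii}/u_{i+1,i+1})^2$, so that $\Gamma\to\Gamma+u^{-1}du$. Hence $\omega-\Gamma$, $e_>$, $e_0$, and $e_<$ all transform by conjugation, and the integrand of (1.1) is unchanged.

The integrand is therefore a globally defined two-form. It is Lorentz invariant, because Lorentz-equivalent configurations take the same form in adapted frames. It is generally covariant, because it involves no coordinates or background fields. For $sl(2,R)$-valued fields $e_0=0$, and it reduces to (2.3).

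Next we vary the action, keeping the frame adapted. The $\delta\omega$ term cancels against (2.2), and on shell

$$
\delta I=\frac{k_N}{\pi}\int_{\partial\Sigma}\mathrm{tr}\Big[\delta e\wedge\big(A_<+\bar A_>+\omega_0+*e_0-\Gamma\big)-e_0\wedge\delta\Gamma+\tfrac12e_0\wedge(\delta*)e_0\Big].\tag{3.2}
$$

Both $\Gamma$ and $*$ depend only on the boundary values of $e_M$ and their tangential derivatives. Thus *the action is stationary on solutions when the boundary value of $e_M$ is fixed up to a Lorentz transformation*. No condition is placed on $\omega$ or on normal derivatives.

Appendix B shows that the metric-like fields are local coordinates on the space of generic dreibeins modulo Lorentz transformations. The condition above is therefore the Dirichlet condition for these fields. Once $\omega$ is eliminated, (1.1) is a local covariant expression in them.

### 3.2 Asymptotic boundary terms

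At large $r$ we now take

$$
A=b^{-1}(d+a)b,\qquad \bar A=b(d+\bar a)b^{-1},\qquad b=r^{L_0},\tag{3.3}
$$

where $a$ and $\bar a$ are $r$-independent one-forms on the boundary, not necessarily flat. Along the boundary, $A_{(m)}=r^ma_{(m)}$ and $\bar A_{(m)}=r^{-m}\bar a_{(m)}$.

In this region the Chern-Simons form of $A$ equals $d\log r\wedge d\,\mathrm{tr}(L_0a)$, a total derivative along the boundary. The same holds for $\bar A$, so $I_{CS}[A]$ and $I_{CS}[\bar A]$ do not depend on the cutoff.

Suppose that $g_{\mu r}=0$, which means $\mathrm{tr}[L_0(a-\bar a)]=0$. (Appendix C treats $g_{\mu r}\neq0$.) Then $e_n=L_0$, so the frame (3.3) is adapted, and

$$
I=I_{CS}[A]-I_{CS}[\bar A]+\frac{k_N}{4\pi}\int_{\partial\Sigma}\mathcal B,
$$

$$
\mathcal B=\mathrm{tr}\big[A\wedge\bar A+4e_>\wedge e_<+2e_0\wedge*e_0-4e_0\wedge\Gamma\big].\tag{3.4}
$$

The growing terms $\mathrm{tr}(A_>\wedge\bar A_<)$ cancel between the first two contributions. What remains is the exact expression

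$$
\mathcal B=\mathrm{tr}\big(a_>\wedge a_<+\bar a_>\wedge\bar a_<\big)+\mathcal C+2\sum_{m>0}r^{-2m}\,\mathrm{tr}\big(a_{(-m)}\wedge\bar a_{(m)}\big),\tag{3.5}
$$

$$
\mathcal C=\mathrm{tr}\big[a_0\wedge\bar a_0+2e_0\wedge*e_0-4e_0\wedge\Gamma\big],\qquad e_0=\tfrac12(a_0-\bar a_0).\tag{3.6}
$$

The Fefferman-Graham gauge [2,21] is the case $a_0=\bar a_0$. There $\mathcal C=0$, so the action is finite for every $N$ and arbitrary sources $a_>$, $\bar a_<$.

Let us compare this with [11]. In terms of $E=A-\bar A$, the boundary term proposed there for $N=3$ is

$$
\frac{k_3}{4\pi}\int_{\partial\Sigma}\Big[\mathrm{tr}(A\wedge\bar A)-\mathrm{tr}(E\wedge E\,L_0)+\tfrac1{16}\mathrm{tr}(EW_2)\wedge\mathrm{tr}(EW_{-2})\Big].\tag{3.7}
$$

From $[L_0,X_{(m)}]=-mX_{(m)}$ and $\mathrm{tr}(W_2W_{-2})=16$ we obtain

$$
-\mathrm{tr}(E\wedge E\,L_0)=\sum_{m=1,2}m\,\mathrm{tr}\big(E_{(m)}\wedge E_{(-m)}\big),
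$$

$$
\tfrac1{16}\mathrm{tr}(EW_2)\wedge\mathrm{tr}(EW_{-2})=-\mathrm{tr}\big(E_{(2)}\wedge E_{(-2)}\big).
$$

These add up to $4\,\mathrm{tr}(e_>\wedge e_<)$, so (3.7) is (3.4) with $e_0=0$. Thus *the boundary term of [11] is the Fefferman-Graham form of a covariant boundary term*, as conjectured.

### 3.3 Holomorphic and canonical boundary conditions

The standard higher spin black holes have $e_0\neq0$. Let $Q$ and $\bar Q$ be functions on the boundary with $[L_{-1},Q]=[L_1,\bar Q]=0$. The holomorphic boundary conditions [3,9] are

$$
a_+=L_1+Q,\qquad \bar a_-=-L_{-1}-\bar Q,\qquad \mathrm{tr}(L_{-1}a_-)=\mathrm{tr}(L_1\bar a_+)=0,\tag{3.8}
$$

and the canonical ones [10,9] are

$$
a_\phi=L_1+Q,\qquad \bar a_\phi=L_{-1}+\bar Q,\qquad \mathrm{tr}(L_{-1}a_t),\ \mathrm{tr}(L_1\bar a_t)\ \text{constant}.\tag{3.9}
$$

The spin-$s$ sources are the components of $a_-$ (or $a_t$) along $L_1^{s-1}$, and of $\bar a_+$ (or $\bar a_t$) along $L_{-1}^{s-1}$.

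In both cases we also impose $\mathrm{tr}(L_0a)=\mathrm{tr}(L_0\bar a)=0$. This excludes no solutions. It follows by tracing the flatness condition with $L_{-1}$ and using $[L_{-1},L_1+Q]=-2L_0$, and similarly in the barred sector.

Thus $g_{\mu r}=0$ and (3.5) applies. Moreover $\mathrm{tr}(e_0L_0)=0$, so the part of $\Gamma$ along $L_0$ drops out of $\mathcal C$. We may therefore omit $\varpi$ and rescale $v_\pm$ freely. We now show that $\mathcal C\to0$ in both cases.

For (3.8), the components $h_{++}$ and $h_{--}$ are bounded. We assume that $h_{+-}$ grows, with a leading coefficient that vanishes nowhere. Then $v_\pm=\partial_\pm+O(r^{-2})$. The ratios in (3.1) tend to the constants $|(L_1)_{i+1,i}/(L_{-1})_{i,i+1}|$, so the term containing $\Gamma$ tends to zero. Furthermore $*dx^\pm\to\pm dx^\pm$.

The diagonal parts have the form $a_0=P\,dx^-$ and $\bar a_0=\bar P\,dx^+$. Hence

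$$
\mathrm{tr}(a_0\wedge\bar a_0)=-\mathrm{tr}(P\bar P)\,dx^+\wedge dx^-,\qquad 2\,\mathrm{tr}(e_0\wedge*e_0)\to\mathrm{tr}(P\bar P)\,dx^+\wedge dx^-,
$$

and the two terms cancel. This cancellation is what fixes the coefficient $\frac12$ in (1.1). Any other value leaves a multiple of $\mathrm{tr}(P\bar P)$, which varies with the charges at fixed sources.

For (3.9), we have $h_{\phi\phi}=r^2+O(1)$ and $h_{t\phi}=O(r^2)$. We assume that the higher spin sources dominate $h_{tt}$, so that $r^{-2m}h_{tt}$ has a strictly negative limit for some $m\geq2$. Both null vectors are then $\partial_\phi+O(r^{1-m})\partial_t$, and the ratios in (3.1) again tend to constants.

Since $a_0$ and $\bar a_0$ are both proportional to $dt$, the first term in (3.6) vanishes. The second is proportional to $h_{\phi\phi}/\sqrt{-h}=O(r^{1-m})$.

For all three sets of boundary conditions, the limit $r\to\infty$ is therefore

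$$
I=I_{CS}[A]-I_{CS}[\bar A]+\frac{k_N}{4\pi}\int_{\partial\Sigma}\mathrm{tr}\big(a_>\wedge a_<+\bar a_>\wedge\bar a_<\big).\tag{3.10}
$$

On shell $\delta I_{CS}[A]=-\frac{k_N}{4\pi}\int\mathrm{tr}(a\wedge\delta a)$, so the variation of (3.10) is

$$
\delta I=\frac{k_N}{2\pi}\int_{\partial\Sigma}\Theta,\qquad \Theta=\mathrm{tr}\big(\delta a_>\wedge a_<-\delta\bar a_<\wedge\bar a_>\big).\tag{3.11}
$$

Here we used

$$
\mathrm{tr}(\delta a_0\wedge a_0-\delta\bar a_0\wedge\bar a_0)=0,\tag{3.12}
$$

which holds because either $a_0=\bar a_0$ or each is proportional to a fixed one-form. For (3.8) and (3.9), respectively,

$$
\Theta=\mathrm{tr}\big(\bar Q\,\delta\bar a_+-Q\,\delta a_-\big)\,dx^+\wedge dx^-,\qquad \Theta=\mathrm{tr}\big(\bar Q\,\delta\bar a_t-Q\,\delta a_t\big)\,d\phi\wedge dt .
$$

The matrices $Q$ and $\bar Q$ pair only with the sources. Thus *the action is stationary at fixed sources in all three cases*. One boundary term can serve both (3.8) and (3.9) because the null directions of $h$ approach the directions along which each condition is imposed.

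## 4 Higher spin black holes

### 4.1 On-shell action and thermodynamics

Let $a$ and $\bar a$ be constant flat connections obeying any of the three sets of boundary conditions. We assume the holonomy condition of the BTZ branch [3]: for $\xi=\beta(\partial_t+\Omega\,\partial_\phi)$, both $a_\xi$ and $\bar a_\xi$ are conjugate to $2\pi L_0$.

We first need a smooth solution with these asymptotics. Set $\tau=2\pi t/\beta$ and $\varphi=\phi-\Omega t$. Since $a_\phi$ commutes with $a_\xi$, and likewise for $\bar a$, there are $V,\bar V\in SL(N,R)$ with

$$
V^{-1}aV=L_0\,d\tau+\lambda\,d\varphi,\qquad \bar V^{-1}\bar a\bar V=L_0\,d\tau+\bar\lambda\,d\varphi,
$$

where $\lambda$ and $\bar\lambda$ are diagonal.

Take $A=B^{-1}(d+a)B$ and $\bar A=\bar B^{-1}(d+\bar a)\bar B$, with $B$ and $\bar B$ functions of $\rho=\log(r/r_{\mathcal H})\geq0$. At large $\rho$ let $B=b$ and $\bar B=b^{-1}$. Near $\rho=0$ we follow [19,20] and let

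$$
B=Ve^{\rho X},\qquad \bar B=\bar Ve^{-\rho X},\qquad X=\tfrac12(L_1-L_{-1}).
$$

A smooth interpolation exists because $SL(N,R)$ is connected.

After the Lorentz transformation $e^{-\tau L_0}$, the fields near $\rho=0$ become

$$
e^{-Y}(d+\lambda\,d\varphi)e^{Y},\qquad e^{Y}(d+\bar\lambda\,d\varphi)e^{-Y},\qquad Y=\tfrac12\big(\rho e^{-\tau}L_1-\rho e^{\tau}L_{-1}\big).
$$

These are smooth in the Kruskal coordinates $\rho e^{\pm\tau}$. They remain smooth on the Euclidean solid torus, where $\tau=-i\tau_E$ and $\tau_E\sim\tau_E+2\pi$. The transformation itself is periodic up to a central element. At $\rho=0$ the metric is

$$
d\rho^2-\rho^2d\tau^2+\frac{\mathrm{tr}(\lambda-\bar\lambda)^2}{4\,\mathrm{tr}L_0^2}\,d\varphi^2,
$$

which describes a regular horizon when $\lambda\neq\bar\lambda$.

The integrand of (2.1) is smooth and Lorentz invariant, so we may integrate it over $\rho>0$ in the stationary frame. There the Chern-Simons form is proportional to $\mathrm{tr}(A_\rho[A_t,A_\phi])=0$, and likewise for $\bar A$. The total derivative in (2.1) contributes at infinity, where it is already included in (3.10). It also contributes $\frac{k_N}{4\pi}\int_{\mathcal H}\mathrm{tr}(A\wedge\bar A)$ at the horizon.

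Since $A_\xi=\bar A_\xi$ at the horizon,

$$
k_N\,\mathrm{tr}(A\wedge\bar A)(\partial_\phi,\xi)\big|_{\mathcal H}=k_N\,\mathrm{tr}(a_\xi a_\phi-\bar a_\xi\bar a_\phi)=2\pi k_N\,\mathrm{tr}\big[L_0(\lambda-\bar\lambda)\big]\equiv S.\tag{4.1}
$$

The horizon term thus depends only on the holonomies, and the interpolation drops out. Continuing $t\to-it_E$ and setting $I_E=\beta\mathcal F$, we obtain

$$
-\beta\mathcal F=\frac S2+\frac{k_N}2\,\mathrm{tr}\big(a_>\wedge a_<+\bar a_>\wedge\bar a_<\big)(\partial_\phi,\xi).\tag{4.2}
$$

To interpret this result, define for a constant vector $\zeta$

$$
H(\zeta)=k_N\,\mathrm{tr}\Big[a_>(\zeta)\,a_<(\partial_\phi)+\tfrac12a_0(\zeta)\,a_0(\partial_\phi)-\bar a_<(\zeta)\,\bar a_>(\partial_\phi)-\tfrac12\bar a_0(\zeta)\,\bar a_0(\partial_\phi)\Big].
$$

Splitting (4.1) into triangular parts turns (4.2) into $-\beta\mathcal F=S-H(\xi)$.

Along a family of smooth solutions $a_\xi$ stays in one conjugacy class. Its variation is then a commutator with $a_\xi$, whose trace against $a_\phi$ vanishes. Hence $\delta S=k_N\mathrm{tr}(a_\xi\,\delta a_\phi-\bar a_\xi\,\delta\bar a_\phi)$. Subtracting the variation of $H$ at fixed argument and using (3.12) gives

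$$
\delta S-(\delta H)(\xi)=k_N\,\Theta(\partial_\phi,\xi).
$$

With $T=1/\beta$, $\mathcal E=H(\partial_t)$, and $\mathcal J=-H(\partial_\phi)$, we conclude that

$$
\mathcal F=\mathcal E-\Omega\mathcal J-TS,\qquad \delta\mathcal F=-S\,\delta T-\mathcal J\,\delta\Omega-k_N\,\Theta(\partial_\phi,\partial_t).\tag{4.3}
$$

The last term involves only variations of the sources. So $\mathcal F$ is the free energy and $S$ is the entropy, in agreement with the entropy formula of [8].

### 4.2 The AGKP and Fefferman-Graham black holes

For $N=3$, write $l=2\pi\mathcal L/k$ and $w=\pi\mathcal W/2k$, and consider

$$
\begin{aligned}
a={}&\big(L_1-lL_{-1}+2\sigma\bar\mu\bar l\,W_0-wW_{-2}\big)dx^+\\
&+\mu\big(W_2+8wL_{-1}-2lW_0+(l^2-8\sigma\bar\mu\bar lw)W_{-2}\big)dx^- .
\end{aligned}\tag{4.4}
$$

The connection $-\bar a$ is obtained by exchanging $x^+\leftrightarrow x^-$, exchanging barred and unbarred parameters, and reversing all mode numbers. For $\sigma=0$ this is the AGKP solution. For $\sigma=1$ it is the Fefferman-Graham solution of [11,21].

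The AGKP solution obeys (3.8) and has $h_{+-}=2\mu\bar\mu\,r^4-\frac12r^2+O(1)$, so Section 3.3 applies to it. For both values of $\sigma$,

$$
\mathrm{tr}(a_>\wedge a_<)=(-32\mu w+16\mu w)\,dx^+\wedge dx^-,
$$

and the barred sector gives the same with $\bar\mu\bar w$. Therefore

$$
I^{\text{on shell}}=\frac{k_3}{4\pi}\int_{\mathcal H}\mathrm{tr}(A\wedge\bar A)-\int_{\partial\Sigma}\big(\mu\mathcal W+\bar\mu\overline{\mathcal W}\big)\,dt\,d\phi .\tag{4.5}
$$

For $\sigma=0$, *this is the formula conjectured in [11]*. It holds with rotation and with independent left and right charges. Equivalently, $\mathcal F=-\frac12TS+2\pi(\mu\mathcal W+\bar\mu\overline{\mathcal W})$.

For $\sigma=1$, take the static case $\bar l=l$, $\bar w=-w$, $\bar\mu=-\mu$, and set $x=\mu^2l$, $y=\mu^3w$, $z=\pi^2\mu^2/\beta^2$. By Appendix A, the holonomy conditions $\det a_t=0$ and $\mathrm{tr}\,a_t^2=8\pi^2/\beta^2$ become

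$$
64y^2-\Big(1+8x+\frac{256}3x^2\Big)y+\frac{10}3x^2-\frac{160}{27}x^3=0,\qquad z=x+\frac{28}3x^2-12y+32xy .
$$

Equations (4.1) and (4.2) then give the exact thermodynamics in parametric form,

$$
S=\frac{4k\beta}{\mu^2}\big(x-4x^2-32xy\big),\qquad \mathcal F=-\frac{2k}{\mu^2}\big(x-4x^2-32xy-4y\big).\tag{4.6}
$$

On the branch connected to BTZ,

$$
x=z+\frac{92}3z^2+\frac{12448}9z^3+\dots,\qquad y=\frac{10}3z^2+\frac{4640}{27}z^3+\dots,
$$

so that

$$
\mathcal F=-\frac{2\pi^2k}{\beta^2}\Big(1+\frac{40}3z+\frac{9280}{27}z^2+\dots\Big).\tag{4.7}
$$

These series satisfy $-\partial_\mu\mathcal F=8\pi\mathcal W$, as (4.3) requires. The corresponding AGKP coefficients are $32/3$ and $5120/27$ [11]. The two boundary conditions thus define different ensembles already at order $\mu^2$.

## 5 The need for normal components

In Einstein gravity $e_n$ is determined by the tangential dreibein. For $N\geq3$ it is independent data, and one may ask whether it can be eliminated from the boundary term. We show that this is possible at a finite boundary, but that for $N\geq4$ it is incompatible with removing the cutoff.

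Let $\hat e=\theta^+L_1+\theta^-L_{-1}$ with $\theta^+\wedge\theta^-\neq0$, and consider $e=\exp(-\epsilon)\,\hat e\,\exp(\epsilon)$. Define $RX=X_>-X_<$. Then $\mathrm{tr}(e_>\wedge e_<)=\mathrm{tr}[(Re_+)e_-]\,\theta^+\wedge\theta^-$, with components taken in the basis $\theta^\pm$.

The term linear in $\epsilon$ vanishes. The quadratic term is $\mathrm{tr}\big(((R-1)[L_1,\epsilon])\,[L_{-1},\epsilon]\big)$. Hence

$$
\frac{\mathrm{tr}(e_>\wedge e_<)}{\theta^+\wedge\theta^-}=\mathrm{tr}(L_1L_{-1})-\sum_{m\geq1}c_m\,\mathrm{tr}\big([L_1,\epsilon_{(-m)}][L_{-1},\epsilon_{(m)}]\big)+O(\epsilon^3),\tag{5.1}
$$

where $c_1=1$ and $c_m=2$ for $m\geq2$.

On a generator of spin $s$ and grade $1\leq m\leq s-1$, the operator $\mathrm{ad}L_1\,\mathrm{ad}L_{-1}$ has eigenvalue $-(s-m)(s+m-1)\neq0$. So the quadratic form in (5.1) is non-degenerate on off-diagonal $\epsilon$.

By the implicit function theorem, every tangential dreibein near $\hat e$ has a nearby Lorentz frame in which $\mathrm{tr}(e_>\wedge e_<)$ is stationary. This frame is locally unique up to diagonal transformations. If we use it in place of the eigenframe of $e_n$, the argument of Section 3.1 goes through unchanged. The result is a covariant Dirichlet action that fixes only the induced dreibein.

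Now consider any boundary term of the form

$$
\frac{k_N}{\pi}\int_{\partial\Sigma}\big[\mathrm{tr}(e\wedge\omega)+C\big],\tag{5.2}
$$

where $C$ is a local two-form built from the induced dreibein and its tangential derivatives. The first term is the one required to cancel (2.2). We assume that (5.2) is generally covariant and invariant under constant Lorentz transformations. We also assume that, for constant fields, $C$ is twice continuously differentiable near $\hat e$.

*For $N\geq4$, no such term makes the action finite through second order in perturbations of the BTZ black holes, even among constant solutions in the Fefferman-Graham gauge.*

To prove this, suppose the contrary. On these solutions (3.5) is a polynomial in $r^{-2}$. So the first and second derivatives of $\Delta=C-\mathrm{tr}(e_>\wedge e_<)$ with respect to the perturbation parameters must stay bounded as $r\to\infty$.

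The background is $a=(L_1-lL_{-1})dx^+$ and $\bar a=-(L_{-1}-\bar lL_1)dx^-$, with $l,\bar l>0$. Its induced dreibein is $\hat e$ with

$$
\theta^+=\tfrac r2(dx^+-\bar\eta\,dx^-),\qquad \theta^-=\tfrac r2(dx^--\eta\,dx^+),\qquad \eta=\frac l{r^2},\qquad \bar\eta=\frac{\bar l}{r^2}.
$$

Put $D=1-\eta\bar\eta$. By covariance, $\Delta=f\,\theta^+\wedge\theta^-$, where $f$ is a fixed function of the components of $e$ in the basis $\theta^\pm$. Its gradient $f'$ and Hessian $f''$ at $\hat e$ do not depend on $r$, $l$, or $\bar l$.

First perturb $a$ by a multiple of $Z\,dx^+$, with $Z$ any matrix of grade one. The first derivative of $\Delta_{+-}$ is $\frac{r^2}4f'(Z\theta^++\bar\eta Z\theta^-)$. Boundedness, together with the barred analogue, gives

$$
f'(Z_{(1)}\theta^+)=f'(Z_{(-1)}\theta^-)=0\quad\text{for all }Z.\tag{5.3}
$$

Next let $U_m$ be the spin-4 generators, with $[L_n,U_m]=(3n-m)U_{m+n}$. Perturb $a$ by a multiple of one of

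$$
\alpha_1=U_3\,dx^+,\qquad \alpha_2=\big(U_3-3lU_1+3l^2U_{-1}-l^3U_{-3}\big)dx^- .
$$

The matrix in $\alpha_2$ commutes with $L_1-lL_{-1}$. So either perturbation gives an exactly flat connection with $a_0=0$. The change in $e$ is $r^2u_i/D$, where

$$
u_1=p+\bar\eta\,\chi,\qquad u_2=\chi+\eta\,q+O(\eta^2),
$$

$$
p=U_3\theta^+,\qquad \chi=U_3\theta^-,\qquad q=U_3\theta^+-3U_1\theta^- .
$$

Here $u_2$ is a polynomial in $\eta$ alone. Perturb $-\bar a$ independently by the mirror images $\bar\alpha_j$, obtained from $U_m\to U_{-m}$, $+\leftrightarrow-$, and $l\leftrightarrow\bar l$.

The mixed second derivative of $\Delta_{+-}$ is $\frac{r^6}{4D}f''(u_i,\bar u_j)$. It must be bounded for all $l,\bar l>0$. Hence every coefficient of degree at most two in the polynomial $f''(u_i,\bar u_j)$ vanishes. We need five of these conditions:

| $(i,j)$ | monomial | vanishing coefficient |
|---|---|---|
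| $(1,1)$ | $1$ | $f''(p,\bar p)$ |
| $(2,2)$ | $1$ | $f''(\chi,\bar\chi)$ |
| $(2,2)$ | $\eta\bar\eta$ | $f''(q,\bar q)$ |
| $(1,2)$ | $\bar\eta$ | $f''(p,\bar q)+f''(\chi,\bar\chi)$ |
| $(2,1)$ | $\eta$ | $f''(q,\bar p)+f''(\chi,\bar\chi)$ |

Thus $f''$ vanishes between the span of $p,q$ and the span of $\bar p,\bar q$. These spans contain the Lorentz directions

$$
[\hat e,U_2]=\tfrac13(5q-2p),\qquad [\hat e,U_{-2}]=-\tfrac13(5\bar q-2\bar p).
$$

Finally, take $\epsilon=t_1U_2+t_2U_{-2}$ and compute $\partial_{t_1}\partial_{t_2}f$ at the origin of this Lorentz orbit. The Hessian contribution vanishes by the preceding step. The gradient contribution vanishes by (5.3), because $\partial_{t_1}\partial_{t_2}e$ has the form $Z_{(1)}\theta^++Z_{(-1)}\theta^-$.

On the other hand, $C$ is constant along the orbit. Equation (5.1) then gives

$$
\partial_{t_1}\partial_{t_2}f=-50\,\mathrm{tr}(U_1U_{-1})\neq0 .
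$$

This contradiction proves the claim.

## 6 Conclusions

Diagonalizing the normal component of the dreibein leads to a covariant Dirichlet action for $SL(N,R)$ higher spin gravity. It proves both conjectures of [11], extends that construction to all $N$ and beyond the Fefferman-Graham gauge, and treats three ensembles at once. For $N\geq4$, a finite covariant Dirichlet action must depend on more than the induced dreibein.

The scope of these results is as follows. The boundary term requires conditions (i)–(iii), and we do not claim that it is unique. The holomorphic and canonical limits use the growth assumptions of Section 3.3. The solutions of Section 4.1 are smooth and have a regular horizon, but we have not shown that their metric is non-degenerate throughout the interpolating region. The first order action does not require this.

The obstruction of Section 5 uses the spin-4 generators, so it leaves $N=3$ open. Non-principal embeddings also remain to be treated. There $e_n$ can have repeated eigenvalues, and $\Gamma$ would have to be non-abelian.

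## A Conventions

We take $[L_m,L_n]=(m-n)L_{m+n}$ and $L_0=\mathrm{diag}(\frac{N-1}2,\dots,-\frac{N-1}2)$. The generator $L_m$ has grade $m$, and $\mathrm{tr}(L_1L_{-1})=-2\,\mathrm{tr}L_0^2$. Generators of spin $s$ obey $[L_n,W^{(s)}_m]=((s-1)n-m)W^{(s)}_{m+n}$.

The boundary is a cylinder or a torus, and we drop total derivatives along it. We set $x^\pm=t\pm\phi$. Surfaces of constant $r$ are oriented by $dx^+\wedge dx^-=2\,d\phi\wedge dt$, and the bulk by $dr\wedge d\phi\wedge dt$.

For $N=3$ we use the matrices of [11]:

$$
X=u_2W_2+u_1L_1+u_0W_0+u_{-1}L_{-1}+u_{-2}W_{-2}=\begin{pmatrix}\frac23u_0&-2u_{-1}&8u_{-2}\\ u_1&-\frac43u_0&-2u_{-1}\\ 2u_2&u_1&\frac23u_0\end{pmatrix},
$$

together with $W_{\pm1}=\{L_{\pm1},L_0\}$. For such $X$,

$$
\mathrm{tr}X^2=\tfrac83u_0^2-8u_1u_{-1}+32u_2u_{-2},
$$

$$
\det X=-\tfrac{16}{27}u_0^3+\tfrac83u_0u_1u_{-1}+\tfrac{64}3u_0u_2u_{-2}+8u_2u_{-1}^2+8u_{-2}u_1^2 .
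$$

## B Metric-like fields

For $N=3$, the perturbative passage to metric-like fields was worked out in [22]. We need only a local statement, but for all $N$.

For $s\geq3$, let $p_s(X)=\frac1s[\mathrm{tr}X^s-\gamma_s(\mathrm{tr}X^2)^{s/2}]$, with $\gamma_s$ chosen so that $p_s(L_0)=0$. For odd $s$ this gives $\gamma_s=0$. Let $\psi^{(s)}$ be the double-traceless part of the symmetric tensor defined by $v\mapsto p_s(e(v))$. For $s=3$ this is the spin-3 field of [11].

Linearize the map $e\mapsto(g,\psi^{(3)},\dots,\psi^{(N)})$ at an invertible $sl(2,R)$-valued dreibein $\hat e$. Let $V_j$ be the $(2j+1)$-dimensional representation of $sl(2,R)$. The spin-$s$ part of $\delta e$ lies in

$$
V_1\otimes V_{s-1}=V_s\oplus V_{s-1}\oplus V_{s-2}.
$$

The matrix $\hat e(v)^{s-1}$ contains only spins up to $s$. Its spin-$s$ part is non-zero, since $L_1^{s-1}\neq0$. The linearized map is therefore triangular in the spin, and its diagonal blocks are total symmetrization. Each block maps onto $V_s\oplus V_{s-2}$, the space of double-traceless tensors.

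The differential is thus surjective, and its kernel has dimension $\sum_{s=2}^N(2s-1)=N^2-1$. The Lorentz orbit has the same dimension, because $\hat e$ has a finite stabilizer. Hence the metric-like fields are local coordinates on the space of orbits.

The torsion equation involves the map $\omega\mapsto\omega\wedge\hat e+\hat e\wedge\omega$. On $V_1\otimes V_j$ this is proportional to the spin-orbit operator, whose eigenvalues $j$, $-1$, $-j-1$ are non-zero. So $\omega$ is determined by $e$ and $de$.

Both rank conditions are algebraic, so they hold on a dense open set of dreibeins. On that set, any Lorentz-invariant local expression in $e$ and $\omega(e)$ is a local expression in the metric-like fields, once a branch of the inverse map is chosen. This applies equally to the bulk action and to (1.1).

As an example, take $N=3$ and write $e=e^+L_1+e^-L_{-1}+\sum_m\chi^mW_m$ in an adapted frame. The $L_0$ component is of second order and does not contribute below. To first order, in the basis $e^\pm$,

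$$
\psi_{\pm\pm\pm}=8\chi^{\mp2}_\pm,\qquad \psi_{n\pm\pm}=-\tfrac43\chi^{\mp1}_\pm,\qquad \psi_{nn\mu}=\tfrac49\chi^0_\mu .
$$

To second order, $h=-4e^+e^--4\chi^1\chi^{-1}+16\chi^2\chi^{-2}+\frac43(\chi^0)^2$. The last two terms in the integrand of (1.1) then equal the volume form of $h$ times

$$
-2+4\chi^1_-\chi^{-1}_+-16\chi^2_-\chi^{-2}_++\tfrac83\chi^0_\mu\chi^{0\mu}.
$$

Through quadratic order, the counterterm is therefore

$$
-\frac1{8\pi G}\int_{\partial\Sigma}\sqrt{-h}\,\Big[1-\tfrac12\hat\psi_{\mu\nu\rho}\hat\psi^{\mu\nu\rho}-\tfrac94\hat\psi_{n\mu\nu}\hat\psi_n{}^{\mu\nu}-\tfrac{27}4\psi_{nn\mu}\psi_{nn}{}^{\mu}\Big]d^2x,
$$

where hats denote the parts traceless with respect to $h$.

## C Finiteness for $g_{\mu r}\neq0$

Consider (3.3) with arbitrary $a$ and $\bar a$. Let $j\geq1$ be the largest integer for which $a_{(j)}$ or $\bar a_{(-j)}$ is non-zero. We assume that (i) and (iii) persist as $r\to\infty$, in the following sense:

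- The metric $r^{-2j}h$ has a Lorentzian limit.
- With $v_\pm$ normalized in this rescaled metric, the products $r^{-2}e_{i+1,i}(v_+)\,e_{i,i+1}(v_-)$ have non-zero limits.

We show that the action is then analytic in $\varepsilon=r^{-2}$ at $\varepsilon=0$.

Up to normalization, $e_n=L_0+s^\mu e_\mu$ with $s^\mu=-h^{\mu\nu}\,r g_{\nu r}$. Since $rg_{\nu r}$ does not depend on $r$, the vector $s^\mu$ is $\varepsilon^j$ times an analytic function. It follows that $be_nb^{-1}$ and $b^{-1}e_nb$ are analytic in $\varepsilon$. Their limits are $L_0$ plus a strictly triangular matrix, so (ii) holds at large $r$.

Let $\Pi_i(X)$ be the spectral projectors of $X$, ordered by eigenvalue. The matrix $u=\sum_i\Pi_i(e_n)\Pi_i(L_0)$, normalized to unit determinant, diagonalizes $e_n$. Both $u_-=bub^{-1}$ and $u_+=b^{-1}ub$ are analytic in $\varepsilon$, with unipotent limits.

In the adapted frame, the tangential connections therefore have the form (3.3) with

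$$
a'=u_-^{-1}(d+a)u_-,\qquad \bar a'=u_+^{-1}(d+\bar a)u_+ .
$$

The change of frame shifts $\mathrm{tr}(A\wedge\bar A)$ by $\mathrm{tr}[(A-\bar A)\wedge du\,u^{-1}]$. Hence

$$
I=I_{CS}[A]-I_{CS}[\bar A]+\frac{k_N}{4\pi}\int_{\partial\Sigma}\Big[\mathcal B(a',\bar a')+\mathrm{tr}\big(a\wedge du_-\,u_-^{-1}-\bar a\wedge du_+\,u_+^{-1}\big)\Big],
$$

with $\mathcal B$ given by (3.5). The two assumptions make $*$ and $\Gamma$ analytic in $\varepsilon$. Every term is thus analytic, and the action has a finite limit.
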